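\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\half}{\tfrac12}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Radius of convergence of the period map]
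{The radius of convergence of the period map for generalized deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza and Manetti attach an automorphism of $H^*(X,\C)$ to each
infinitesimal generalized deformation of a compact K\"ahler manifold $X$.
We prove that, along a polarized generalized deformation over the unit disc,
the resulting power series converges for $|t|<\rho_n$, where $n=\dim X$ and
$\sqrt{1-\rho_n^2}$ is the largest zero of a Jacobi polynomial. The
underlying Schwarz lemma for variations of Hodge structure is sharp in every
weight. For families of $n$-dimensional manifolds the best radius is
asymptotic to $2j_0/n$, where $j_0$ is the first zero of the Bessel
function $J_0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. A
generalized deformation of $X$ is a Maurer-Cartan element
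\[ \xi=\xi_0+\dots+\xi_n,\qquad \xi_a\in A_X^{0,a}(\wedge^aT_X), \]
of the algebra $\Poly_X$ of polyvector fields. The main theorem of Fiorenza
and Manetti \cite{FM} provides a morphism of functors of Artin rings
\[ \Phi\colon\widetilde{\operatorname{Def}}_X\to\operatorname{Aut}_{H^*(X,\C)},
\qquad \Phi_\xi([\omega])=[e^{\bi_\xi}(\omega-\de\beta)], \]
which lifts all the classical period maps. Here $\bi_\xi$ is the contraction,
$\omega$ is harmonic, and $\beta$ is chosen to make
$e^{\bi_\xi}(\omega-\de\beta)$ closed.

A deformation over the unit disc $\Delta$ therefore gives a formal power
series $\Phi(t)$. The purpose of this paper is to find where it converges. We
assume that the deformation is \emph{polarized}, that is, one class in
$H^2(X,\R)$ is K\"ahler for all the underlying complex structures $X_t$.

Let $x_n$ be the largest zero of the Legendre polynomial $P_{(n+1)/2}$ if $n$
is odd, and of the Jacobi polynomial $P^{(0,1)}_{n/2}$ if $n$ is even. Put
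$\rho_n=\sqrt{1-x_n^2}$, so that
\[ \rho_1=1,\qquad \rho_2=\frac{2\sqrt2}{3},\qquad \rho_3=\sqrt{\frac23},
\qquad \lim_{n\to\infty}n\rho_n=2j_0=4.8096\ldots \]
We prove the following facts.
\begin{enumerate}
\item For every polarized deformation of $X$ over $\Delta$, classical or
generalized, $\Phi(t)$ converges for $|t|<\rho_n$ (Theorem~\ref{thm.main}).
The radius depends only on $n$, and no bound is imposed on
$\xi_2,\dots,\xi_n$.

\item For a polarized variation of Hodge structure of level $k$ on $\Delta$
and $1\le p\le k$, the subspace $F^p_t$ is complementary to $(F^p_0)^\perp$
whenever $|t|$ is less than an explicit number $\rho_{k,p}$. This number is
optimal for every $k$ and $p$, and its minimum over $p$ is $\rho_k$
(Theorem~\ref{thm.schwarz}).

\item Let $R_n$ be the largest number which can replace $\rho_n$ in (1), and
let $n'$ be the largest odd integer $\le n-2$. Then
$\rho_n\le R_n\le\rho_{n'}$ for large $n$. In particular $nR_n\to2j_0$
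(Theorem~\ref{thm.geometric}).
\end{enumerate}
Thus the problem is solved exactly for variations of Hodge structure, and
asymptotically for families of $n$-folds. We do not know whether
$R_n=\rho_n$ for a given $n\ge2$.

The later developments of the theorem of Fiorenza and Manetti in
\cite{FMa,BM,Iw} concern the formal period map. In particular, Bandiera and
Manetti \cite{BM} express Taylor coefficients of period maps through Green
operators. The normalization of generalized periods by an opposite filtration
is due to Barannikov \cite{Ba}. For classical deformations, estimates such as
those of Liu, Rao and Yang \cite{LRY} give convergence as long as $\bi_\xi$
is small with respect to a metric on $X$. Some positive radius also follows
from the distance decreasing property of period maps \cite{GS}. Neither
method identifies the best radius.

Liu and Shen \cite[Theorem 0.2]{LS} assert that the period map of a polarized
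family never leaves the unipotent orbit of its base point. This would give
radius $1$ in the classical case, and is incompatible with the projective
families of Section~\ref{sec.example}. Their construction inverts
$1+\debar^*G\de\,\bi_\xi$ for Beltrami differentials $\xi$ of operator norm
less than $1$; note that on forms of degree at least two the norm of
$\bi_\xi$ can exceed that of $\xi$.

The proof of (2) is suggested by gauge theory. By the ansatz of Witten
\cite{Wi} and Leznov-Saveliev \cite{LeS}, a variation on the half plane can
be regarded as a spherically symmetric instanton on $\R^4\setminus\R$. A pair
of points at which the filtrations are not complementary then gives a jumping
line. We build the ADHM operators \cite{ADHM} by compressing the coordinate
functions, as Corrigan and Goddard do \cite{CG}, and we prove an uncertainty
principle for vectors of bounded spin. Everything is carried out on the half
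plane, and no result on instantons is used.

\begin{example}
One has $\rho_{n,n}=2\sqrt n/(n+1)$. Hence, in a polarized family of
Calabi-Yau $n$-folds over $\Delta$ with holomorphic volume forms $\Omega_t$,
\[ \int_X\Omega_t\wedge\overline{\Omega}_0\ne0\qquad\text{for }\
|t|<\frac{2\sqrt n}{n+1}. \]
The normalized period $\Phi(t)[\Omega_0]$, and with it the canonical
coordinates, are holomorphic on this disc.
\end{example}

\textbf{General notation.}
For polyvector fields we follow \cite{FM}; in particular
$\bl_\xi=[\de,\bi_\xi]$. The irreducible representation of $SU(2)$ of
dimension $2j+1$ is denoted by $V_j$ and is said to have \emph{spin} $j$. The
weights $-j,\dots,j$ of the diagonal torus are called \emph{charges}; the word
weight is reserved for Hodge gradings. For orthogonal polynomials we refer
to \cite{Sz}.

\section{Variations of Hodge structure and Jacobi polynomials}

\begin{definition}
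A \emph{variation of level $k$} on a simply connected Riemann surface
consists of a finite dimensional complex vector space $H$, a Hermitian form
$Q$, and a holomorphic family of filtrations
$H=F^0_t\supseteq\dots\supseteq F_t^{k+1}=0$ with
$\de_tF^i\subseteq F^{i-1}$. We require $(-1)^{k-i}Q$ to be positive definite
on $H^i_t=F^i_t\cap(F^{i+1}_t)^\perp$.
\end{definition}

Then $H=\bigoplus H^i_t$, and the forms $(-1)^{k-i}Q$ define the Hodge metric.
Some of the $H_t^i$ may vanish. For $1\le p\le k$ we put
\[ q=k-p,\qquad L=\frac{k+1}2,\qquad m=L-p, \]
so that $L-|m|=\min(p,q+1)$. Let $x_{k,p}$ be the largest zero of
$P=P^{(0,2|m|)}_{L-|m|}$ and let
\[ \rho_{k,p}=\sqrt{1-x_{k,p}^2}. \]
By interlacing of zeros, $x_{k,p}>0$ when $k\ge2$. The standard expansion of
$P$ reads
\begin{equation}\label{eq.jacobi}
P(\cos\vartheta)=\Bigl(\cos\frac\vartheta2\Bigr)^{2(L-|m|)}
\sum_j\binom pj\binom{q+1}j\Bigl(-\tan^2\frac\vartheta2\Bigr)^j .
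\end{equation}
The function $y=\cos^{2|m|}(\vartheta/2)P(\cos\vartheta)$ solves
\[ y''+\cot\vartheta\,y'+\Bigl(L(L+1)-\frac{m^2}{\cos^2(\vartheta/2)}\Bigr)y=0. \]
By Sturm comparison its first zero increases with $|m|$, and so
$\min_p\rho_{k,p}=\rho_k$. The limit $k\rho_k\to2j_0$ follows from the
Mehler-Heine formula \cite[\S8.1]{Sz}.

We measure distances in $\Delta$ by
$\rho(t_0,t_1)=|t_1-t_0|/|1-\bar t_0t_1|$, which is invariant under
automorphisms.

\begin{proposition}\label{prop.extremal}
For $k\ge2$ and $1\le p\le k$ there are a variation of level $k$ on $\Delta$
and points $t_0,t_1$ with $\rho(t_0,t_1)=\rho_{k,p}$ and
$F^p_{t_1}\cap(F^p_{t_0})^\perp\ne0$.
\end{proposition}

\begin{proof}
Let $S=\{0,\dots,k+1\}\setminus\{q+1\}$ and $H=\C^S$. Let $Q$ be diagonal,
with entries
\[ \epsilon_s=(-1)^s\binom{k+1}s(q+1-s),\qquad s\in S. \]
Their signs alternate along $S$. For $t\neq0$ let $F_t^{k+1-i}$ be spanned by
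the vectors $(s^\alpha t^s)_{s\in S}$ with $0\le\alpha<i$. This is the
osculating flag of a curve, and it extends to $t=0$ as the coordinate flag.

The Gram determinant between $F^{k+1-i}_{t_1}$ and $F^{k+1-i}_{t_0}$ is the
Hankel determinant $G_i(y)$ of the masses $\epsilon_sy^s$, where
$y=t_1\bar t_0$. Without the factor $q+1-s$, these masses are $(1-y)^{k+1}$
times the binomial distribution with parameter $-y/(1-y)$. The monic
orthogonal (Krawtchouk) polynomials $K_i$ of that distribution satisfy
\[ \sum_iK_i(s)\frac{u^i}{i!}=
\Bigl(1+\frac u{1-y}\Bigr)^s\Bigl(1+\frac{yu}{1-y}\Bigr)^{k+1-s}, \]
and their square norms are positive multiples of $(-y)^i(1-y)^{-2i}$. By
Heine's formula, inserting the factor $q+1-s$ multiplies the Hankel
determinant by $K_i(q+1)$. Hence, up to a positive constant,
\[ G_i(y)=(-y)^{i(i-1)/2}(1-y)^{i(k+1-i)}
\sum_j\binom{q+1}{i-j}\binom pj y^j . \]
For $0<y<1$ the ratio $G_{i+1}/G_i$ has sign $(-1)^i$, so we have a variation.
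Write $x_{k,p}=\cos\vartheta$ and take $t_1=-t_0=\tan(\vartheta/2)$. Then
$G_{q+1}(t_1\bar t_0)=0$ by \eqref{eq.jacobi}, and
$\rho(t_0,t_1)=\sin\vartheta$.
\end{proof}

Adding the complex conjugate variation, one gets a real example.

\section{An inequality for vectors of bounded spin}

Let $W$ be an inner product space which is an algebraic sum of finite
dimensional unitary representations of $SU(2)$. Let $E$ be a Hermitian
operator on $W$ and $T=(T_{AB})_{A,B=1,2}$ a Hermitian operator on
$W\otimes\C^2$, both commuting with $SU(2)$. Then $T_{11}$ preserves charge
and changes spin by at most one.

\begin{proposition}\label{prop.spin}
Assume that $T_{11}+T_{22}=0$ and $\pm T\le E\otimes1$. If $w\in W$ has charge
$m$ and all its components have spin less than $L$, then
\[ |\langle T_{11}w,w\rangle|\le x_{k,p}\langle Ew,w\rangle . \]
\end{proposition}

\begin{proof}
Using the Weyl group and the symmetry $T\mapsto-T$, it is enough to bound
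$\langle T_{11}w,w\rangle$ from above when $m\ge0$ and the first basis vector
of $\C^2$ has charge $\half$.

For $j=m,\dots,L-1$, the spin $j$ component $w_j$ of $w$ is the image of the
unit vector of charge $m$ under an equivariant map $V_j\to W$. Pull $T$ back
along these maps and apply Schur's lemma. The diagonal block on
$V_j\otimes\C^2$ is traceless, so it equals $jc_j$ on $V_{j+1/2}$ and
$-(j+1)c_j$ on $V_{j-1/2}$, for some real $c_j$ (we put $c_0=0$). The block
between $V_{l-1}\otimes\C^2$ and $V_l\otimes\C^2$ is a scalar on the common
summand $V_{l-1/2}$; let $B_l$ be its real part.

The relevant Clebsch-Gordan coefficients of $V_j\otimes\C^2$ have squares
$(j+m+1)/(2j+1)$ and $(j-m)/(2j+1)$. With a suitable choice of signs in the
identifications, we get
\[ \langle T_{11}w,w\rangle=\sum_jmc_j+
2\sum_{m<l<L}\sqrt{\frac{l^2-m^2}{4l^2-1}}\,B_l . \]
Put $E_j=\langle Ew_j,w_j\rangle$. On spin $l-\half$ the hypothesis gives
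\begin{equation}\label{eq.block}
|(l-1)c_{l-1}\alpha^2+2B_l\alpha\beta-(l+1)c_l\beta^2|\le
E_{l-1}\alpha^2+E_l\beta^2\qquad(\alpha,\beta\in\R).
\end{equation}
This also holds for $l=m$, with $c_{m-1}=E_{m-1}=B_m=0$.

Let $x=x_{k,p}$ and $g_j=P^{(0,2m)}_{j-m}(x)$. Then $g_L=0$, and $g_j>0$ for
$m\le j<L$ by interlacing. Put $g_{m-1}=1$, $h_m=0$ and $h_l=(g_{l-1}-g_l)/l$
for $l>m$. The three term recurrence takes the form
\begin{equation}\label{eq.recurrence}
((j+1)^2-m^2)h_{j+1}-(j^2-m^2)h_j=(1-x)(2j+1)g_j ,
\end{equation}
so $h_l\ge0$ for $l\le L$. Define
\[ a_l=g_{l-1}g_l,\qquad b_l=mg_lh_l-m\sum_{l<i\le L}ih_i^2 . \]
Then $a_L=b_L=0$ and $b_{j+1}-b_j=mg_j(h_{j+1}-h_j)$. Moreover
$|b_l|\le a_l$, because $0\le mg_lh_l\le a_l$ and
\[ m\sum_{l<i\le L}ih_i^2\le\sum_{l<i\le L}(g_{i-1}-g_i)^2\le g_l^2\le a_l. \]

Now write $c_j=(2j+1)g_j^2c_j'$, $E_j=(2j+1)g_j^2E_j'$ and
$B_l=\sqrt{4l^2-1}\,a_lB_l'$, with $c'_{m-1}=E'_{m-1}=B'_m=0$. The primed
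quantities still satisfy \eqref{eq.block}. Take its upper bound at
$(\alpha,\beta)=(\sqrt{l+m},\sqrt{l-m})$ and its lower bound at
$(\sqrt{l-m},-\sqrt{l+m})$. Combining them with the nonnegative coefficients
$(a_l+b_l)/2$ and $(a_l-b_l)/2$, we obtain
\begin{multline*}
(l-1)(ma_l+lb_l)c'_{l-1}+2\sqrt{l^2-m^2}\,a_lB_l'+(l+1)(ma_l-lb_l)c_l'\\
\le(la_l+mb_l)E'_{l-1}+(la_l-mb_l)E_l' .
\end{multline*}
Sum over $m\le l<L$. The coefficient of $c_j'$ is
\[ mg_j\bigl(jg_{j+1}+(j+1)g_{j-1}+j(j+1)(h_{j+1}-h_j)\bigr)=m(2j+1)g_j^2 . \]
By \eqref{eq.recurrence}, the coefficient of $E_j'$ is
\[ g_j\bigl((j+1)g_{j+1}+jg_{j-1}+m^2(h_{j+1}-h_j)\bigr)=x(2j+1)g_j^2 . \]
The sum is therefore the inequality $\langle T_{11}w,w\rangle\le x\sum E_j$.
\end{proof}

\section{Operators associated with a variation}\label{sec.operators}

In this section $H$ is a variation of level $k$ on the upper half plane, with
coordinate $t$ and $r=\Im t$. We use the hyperbolic metric for which $dt/2r$
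has length one. Consider the algebra
\[ \sP=\C[\pi_1,\pi_2,\omega_1,\omega_2]/(\pi_1\omega_2-\pi_2\omega_1-i/2). \]
The group $SU(2)$ acts on the lower index. Generators with index $1$ have
charge $\half$, and those with index $2$ have charge $-\half$. For each $t$ put
\[ e_A=\omega_A-t\pi_A,\qquad f_A=\omega_A-\bar t\pi_A,\qquad
\text{so that}\quad\pi_A=\frac{f_A-e_A}{2ir}. \]
Give $e_A$ weight $\half$ and $f_A$ weight $-\half$. Since $e_1f_2-e_2f_1=r$,
the matrix $r^{-1/2}(e\ f)$ identifies $\sP$ with the coordinate ring of
$SL_2(\C)$. We give $\sP$ the metric of $L^2(SU(2))$, which depends on $t$.

By the Peter-Weyl theorem, the spin $j$ part $\sP_j$ is a sum of copies of the
$2j$-th symmetric power of the tautological variation of level one, with its
Hodge metric. On a vector $\phi\in\sP_j$ of weight $b$ the Higgs field
satisfies
\begin{equation}\label{eq.higgs}
|\theta\phi|^2=(j+b)(j-b+1)|\phi|^2 .
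\end{equation}

We consider forms with values in $H\otimes\sP$, always with finitely many
spin components. Give $H^i_t$ weight $i-k/2$, and give $dt$ and $d\bar t$
weights $\half$ and $-\half$. Then $d=d'+d''$, where $d'=\de+\theta^*$ raises
the weight by $\half$ and $d''=\debar+\theta$ lowers it by $\half$. Deligne's
K\"ahler identities \cite[\S2]{Zu} say that, on $1$-forms,
\begin{equation}\label{eq.kahler}
(d')^*=i\Lambda d'',\qquad(d'')^*=-i\Lambda d' .
\end{equation}

Fix a relatively compact disc $D$ in the half plane. Let $W$ be the space of
closed square integrable $1$-forms of weight $0$ on $D$, with the norm
\[ \|\psi\|^2=\int_Dr|\psi|^2 . \]
Its elements are killed by $d'$ and $d''$, so they are harmonic and smooth.
Each spin component of $W$ is a Hilbert space. Let $\mathcal S$ be the space
of sections of weight $0$ in the Sobolev class $H^1_0(D)$.

\begin{lemma}\label{lem.decomposition}
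Every closed square integrable $1$-form $\alpha=\alpha_++\alpha_-$ with
weights $\pm\half$ can be written uniquely as
\[ \alpha=du+\pi_1\psi_1+\pi_2\psi_2,\qquad u\in\mathcal S,\quad\psi_B\in W. \]
For the norm $\int_D4r^2|\alpha|^2$, the subspaces $d\mathcal S$ and
$\pi_1W+\pi_2W$ are orthogonal, and the second is isometric to $W\oplus W$.
\end{lemma}

\begin{proof}
The matrix $r^{-1/2}(e\ f)$ is invertible over $\sP$ and unitary on $SU(2)$.
Hence any form $\alpha$ with weights $\pm\half$ is uniquely
$\sum\pi_B\psi_B$ with $\psi_B$ of weight $0$, and
$4r|\alpha|^2=\sum|\psi_B|^2$. Splitting by weights, $d\alpha=0$ means
\[ \sum e_Bd'\psi_B=0,\qquad\sum f_Bd''\psi_B=0,\qquad
\sum f_Bd'\psi_B=\sum e_Bd''\psi_B . \]
By \eqref{eq.kahler}, $\alpha$ is orthogonal to $d\mathcal S$ if and only if
$d''(r^2\alpha_+)=d'(r^2\alpha_-)$. A direct computation gives
\[ d'(rf_B)=\frac{f_B\,dt+e_B\,d\bar t}{2i}=-d''(re_B), \]
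so this condition is $\sum f_Bd'\psi_B=-\sum e_Bd''\psi_B$. The four equations
together are equivalent to $d'\psi_B=d''\psi_B=0$. Finally, $d\mathcal S$ is
closed in each spin component by the Poincar\'e inequality, and we take for
$du$ the orthogonal projection of $\alpha$.
\end{proof}

The matrix $z=(e\ f)\operatorname{diag}(\bar t,t)(e\ f)^{-1}$ has entries of
weight $0$, and $\omega_A=\sum_Bz_{AB}\pi_B$. Let $Z_{AB}\colon W\to W$ be
multiplication by $z_{AB}$ followed by orthogonal projection. On $SU(2)$, the
matrix $z-\Re t$ is anti-Hermitian and traceless. Therefore
\[ Z=Z_0\otimes1+iT,\qquad T_{11}+T_{22}=0, \]
where $Z_0$ and $T$ are Hermitian and commute with $SU(2)$.

Given $\lambda_1,\lambda_2\in\C$, put
\[ \eta_A=\omega_A-\lambda_A\pi_A,\qquad I=(\eta_1,\eta_2)\subset\sP,\qquad
Y=Z-\operatorname{diag}(\lambda_1,\lambda_2). \]
By Lemma~\ref{lem.decomposition} there are linear maps
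$u_A\colon W\to\mathcal S$ such that
\begin{equation}\label{eq.basic}
\eta_A\psi=du_A(\psi)+\sum_B\pi_BY_{AB}\psi .
\end{equation}

\begin{proposition}\label{prop.adhm}
Let $N=Z_{11}Z_{22}-Z_{21}Z_{12}$ and $R=Y_{11}Y_{22}-Y_{21}Y_{12}$.
\begin{enumerate}
\item We have $Z^*Z=N\otimes1$. Consequently $E=(N+1)/2$ commutes with
$SU(2)$ and $\pm T\le E\otimes1$.
\item If $\psi\in W$ has charge $m$, there are $\chi_1,\chi_2\in\mathcal S$,
of charges $m+\half$ and $m-\half$, smooth in $D$, such that
\[ \pi_1R\psi\equiv-d\chi_1,\qquad\pi_2\chi_1\equiv\pi_1\chi_2\pmod I . \]
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[ \chi_1=u_1(Y_{22}\psi)-u_2(Y_{12}\psi),\qquad
\chi_2=u_2(Y_{11}\psi)-u_1(Y_{21}\psi). \]
Expanding $\eta_1\eta_2\psi=\eta_2\eta_1\psi$ by \eqref{eq.basic}, we find
$dU+\sum\pi_B\pi_CS_{BC}=0$, where
\begin{gather*}
U=\eta_1u_2(\psi)-\eta_2u_1(\psi)+\pi_2\chi_1-\pi_1\chi_2,\\
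S_{11}=[Y_{11},Y_{21}]\psi,\qquad S_{22}=[Y_{12},Y_{22}]\psi,\\
S_{12}=S_{21}=\half\bigl([Y_{11},Y_{22}]+[Y_{12},Y_{21}]\bigr)\psi .
\end{gather*}
Write $U=\sum\pi_BU_B$ with $U_B\in\mathcal S$, and set
$\alpha_B=dU_B+\sum_C\pi_CS_{BC}$. Then $\pi_1\alpha_1+\pi_2\alpha_2=0$, so
the closed form $\sigma=-2i(\omega_1\alpha_1+\omega_2\alpha_2)$ satisfies
\[ \alpha_1=-\pi_2\sigma,\qquad\alpha_2=\pi_1\sigma . \]
Since $\sP$ is a domain, comparing highest and lowest weights shows that
$\sigma$ has weight $0$. Thus $\sigma\in W$. Uniqueness in
Lemma~\ref{lem.decomposition} gives $U_B=0$, $S_{11}=S_{22}=0$ and
$S_{12}=-S_{21}$. Hence $U=0$ and $S=0$.

The commutators of the $Y_{AB}$ are those of the $Z_{AB}$, and
\[ Z^*=Z_0\otimes 1-iT=
\begin{pmatrix}Z_{22}&-Z_{12}\\-Z_{21}&Z_{11}\end{pmatrix}. \]
So $S=0$ says that $Z^*Z=N\otimes1$. Since
$(Z\mp i)^*(Z\mp i)=2(E\otimes1\mp T)$, this proves (1).

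The second congruence in (2) follows from $U=0$. The first follows from
\eqref{eq.basic} and the identity
\[ \pi_1R\psi=(\pi_1Y_{11}+\pi_2Y_{12})Y_{22}\psi-
(\pi_1Y_{21}+\pi_2Y_{22})Y_{12}\psi . \]
The charges and the smoothness of the $\chi_A$ are read off from
\eqref{eq.basic}.
\end{proof}

\section{A sharp Schwarz lemma for Hodge filtrations}

We now show that the variations of Proposition~\ref{prop.extremal} are
extremal. Let $k\ge2$, and let $H$ be a variation of level $k$ on a
neighbourhood of the closed disc $|\zeta|\le1$. Identify the open disc with
the half plane by $\zeta=(t-i)/(t+i)$, and put $\delta=1-|\zeta|^2$. Then
\begin{equation}\label{eq.delta}
\frac\delta4\le r\le\frac4\delta,\qquad
\frac{1+|t|^2}r\le\frac4\delta,\qquad|\theta_H|=O(\delta).
\end{equation}
Assume that for $t_0=i/s$ and $t_1=is$, with $s>1$, there is a vector
\[ 0\ne v\in F^p_{t_1}\cap(F^p_{t_0})^\perp . \]
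We apply Section~\ref{sec.operators} with
\[ D=\{\delta>\varepsilon\},\qquad\lambda_1=\bar t_1,\qquad\lambda_2=t_0 . \]
Here $\varepsilon$ is small, and the constants $C$ below do not depend on it.

In $\sP/I$ we have $\pi_1\pi_2=1/(2s+2s^{-1})$, so
$\sP/I=\C[\pi_1^{\pm1}]$. Let $g$ be a point of this curve at which
$\pi_1=\pi_2$. An element of pure charge lies in $I$ if and only if it
vanishes at $g$. Define
\[ \ev\colon H\otimes\sP\to\C,\quad\ev(y)=Q(y(g),v),\qquad
\per(\psi)=\int_{t_0}^{t_1}\ev(\psi), \]
where the integral is along the segment. For $j=|m|,|m|+1,\dots$, let
$w_j\in W$ represent the functional $\per$ on the Hilbert space of elements
of spin $j$ and charge $m$.

\begin{lemma}\label{lem.endpoints}
Let $y\in H\otimes\sP$ have charge $\mu$. Then $\ev(y)=0$ if $y$ has weight
less than $\mu-m+\half$ at $t_1$, or weight greater than $\mu-m-\half$
at $t_0$.
\end{lemma}

\begin{proof}
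At $t_1$ we have $f_1=\eta_1$. A monomial in $e_1,e_2,f_2$ has weight at least
its charge, and $v$ pairs only with weights $\ge\half-m$ in $H$. At $t_0$ we
have $e_2=\eta_2$. A monomial in $e_1,f_1,f_2$ has weight at most its charge,
and $v$ pairs only with weights $\le-\half-m$.
\end{proof}

\begin{lemma}\label{lem.low}
Assume $(s-s^{-1})/(s+s^{-1})<\rho_{k,p}$, and let $w=\sum_{j<L}w_j$. Then
$\|w\|\le C\|w_L\|$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop.adhm}(2) to $w$. Then $\ev(Rw)$ is a constant
multiple of $d\ev(\chi_1)$, and $\ev(\chi_1)=\ev(\chi_2)$. By
Lemma~\ref{lem.endpoints}, $\ev(\chi_1)$ vanishes at $t_1$ and $\ev(\chi_2)$
vanishes at $t_0$. Hence $\per(Rw)=0$. On the other hand
\[ R=2E+2cT_{11}+i(s-s^{-1})Z_0,\qquad c=\frac{s+s^{-1}}2 . \]
So $Rw$ has spins at most $L$, and $\per(Rw)=\langle Rw,w+w_L\rangle$. Taking
the real part, we get
\[ \langle Ew,w\rangle=-c\langle T_{11}w,w\rangle-
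c\Re\langle T_{11}w,w_L\rangle . \]
Since $Z_0$ preserves spin,
$|\langle T_{11}w,w_L\rangle|=|\langle Z_{11}w,w_L\rangle|$. Also
$\|Z_{11}w\|^2\le\langle Nw,w\rangle\le2\langle Ew,w\rangle$.
Proposition~\ref{prop.spin} now gives
\[ (1-cx_{k,p})\langle Ew,w\rangle\le c\sqrt{2\langle Ew,w\rangle}\,\|w_L\| . \]
The assumption is equivalent to $cx_{k,p}<1$, and
$\|w\|^2\le2\langle Ew,w\rangle$.
\end{proof}

The next lemma is a weighted estimate in the manner of Agmon \cite{Ag}.

\begin{lemma}\label{lem.high}
For every $j\ge L$ we have $\|w_j\|\le C_j\varepsilon^{11/10}$.
\end{lemma}

\begin{proof}
In the part of $H\otimes\sP_j$ of weight $\half$, the factor $\sP_j$ has
weights $b$ with $1-j\le b\le j$. By \eqref{eq.higgs}, the Higgs field of
$\sP_j$ maps this part isomorphically onto the $(1,0)$-forms of weight $0$.
It multiplies lengths by at least $\sqrt{2j}\ge\sqrt3$. Since $\theta_H$
lowers the weight of the factor $H$, the total Higgs field $\theta$ is an
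isomorphism as well. By \eqref{eq.delta} there is $\delta_0>0$ such that
\[ |\theta\phi|\ge\tfrac85|\phi|\quad\text{on }\{\delta\le\delta_0\},
\qquad\text{for $\phi$ of weight $\half$}. \]
We may assume that $[t_0,t_1]\subset\{\delta>\delta_0\}$.

Let $\psi\in W$ have spin $j$, and define $\phi$ by $\theta\phi=\psi^{1,0}$.
Then $\psi-d''\phi$ is a $d''$-closed $(0,1)$-form. It is killed by $\theta$,
so it vanishes. Thus $\psi=d''\phi$, and $(d'')^*d''\phi=0$ by
\eqref{eq.kahler}. For a real Lipschitz function $\chi$ with compact support
in $D$, pairing this equation with $\chi^2\phi$ gives
\[ \int\chi^2|\theta\phi|^2\le\int|d''(\chi\phi)|^2=
\int|\debar\chi|^2|\phi|^2 . \]
Take $\chi=\min(1,(\delta/\delta_0)^{8/5})$ for $\delta\ge3\varepsilon$, take
$\chi=0$ for $\delta\le2\varepsilon$, and let $\chi$ be affine in $\delta$ in
between. Since $|\debar\delta|\le\delta$, we have
$|\debar\chi||\phi|\le\chi|\theta\phi|$ for $3\varepsilon<\delta<\delta_0$,
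and $|\debar\chi|\le C\varepsilon^{8/5}$ for $\delta<3\varepsilon$. Therefore
\[ \int_{\delta>\delta_0}|\theta\phi|^2\le C\varepsilon^{16/5}\int_D|\psi|^2
\le C\varepsilon^{11/5}\|\psi\|^2 . \]
Interior estimates for the elliptic equation $(d'')^*d''\phi=0$ on
$\{\delta>\delta_0\}$ now yield
$|\per(\psi)|\le C_j\varepsilon^{11/10}\|\psi\|$.
\end{proof}

\begin{lemma}\label{lem.nonzero}
There is $\psi\in W$ of charge $m$, with spins bounded independently of
$\varepsilon$, such that $\per(\psi)=1$ and $\|\psi\|\le C\varepsilon^{-1}$.
\end{lemma}

\begin{proof}
Choose $v'\in H$ with $Q(v',v)=1$. Choose a compactly supported smooth
function $\chi$ on the half plane, equal to $1$ near $t_1$ and to $0$ near
$t_0$. For $t\ne t_0,t_1$, none of $e_1,e_2,f_1,f_2$ vanishes at $g$, and
there are monomials in them of charge $m$ and of any weight in $m+\Z$.
Multiply each weight component of $v'd\chi$ by such a monomial of the opposite
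weight, divided by its value at $g$. The sum is a compactly supported form
$\psi_0$, of weight $0$ and charge $m$, with $\psi_0(g)=v'd\chi$.

We have $\per(\psi_0)=1$ and $d\psi_0(g)=0$. Hence
$d\psi_0=\eta_1\kappa_1+\eta_2\kappa_2$, where the $2$-forms $\kappa_A$ are
supported in the support of $\psi_0$, have charges $m\mp\half$, and have
integer weights.

We can arrange that the $\kappa_A$ have weight $0$. Indeed, the components of
$\eta_A$ of weights $\pm\half$ are
\[ \eta_A^+=\frac{(\lambda_A-\bar t)e_A}{2ir},\qquad
\eta_A^-=\frac{(t-\lambda_A)f_A}{2ir}, \]
and for $t\neq t_0,t_1$ each pair $(\eta_1^\pm,\eta_2^\pm)$ generates the unit
ideal. If the highest weight in $(\kappa_1,\kappa_2)$ is positive, the
corresponding component is a relation between $\eta^+_1$ and $\eta_2^+$. It
therefore has the form $(\eta_2^+h,-\eta_1^+h)$, and we subtract
$(\eta_2h,-\eta_1h)$. Repeating this removes all positive weights. Negative
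weights are removed in the same way. So far nothing depends on $\varepsilon$.

For $y\in\mathcal S$ we have $\int|dy|^2=2\int|d'y|^2$ by \eqref{eq.kahler}.
We also have $\int|y|^2\le C\int|dy|^2$, by the inequality
$|d|y||\le|dy|$ and the spectral gap of the hyperbolic plane. So the Dirichlet
problems $d''d'y_A=\kappa_A$ have solutions $y_A\in\mathcal S$, with the same
spins and charges as $\kappa_A$, and $\int_D(|y_A|^2+|dy_A|^2)\le C$. Put
\[ \psi_A=\eta_Ad'y_A-d(\eta_A^+y_A),\qquad\psi=\psi_0-\psi_1-\psi_2 . \]
From $d\eta_A=0$ we get $d'\eta_A^+=0$, so $\psi_A$ has weight $0$. Also
$d\psi_A=\eta_A\kappa_A$. Hence $\psi\in W$.

By Lemma~\ref{lem.endpoints}, the function
$\ev(\eta_A^+y_A)=-\ev(\eta_A^-y_A)$ vanishes at $t_0$ and at $t_1$. Thus
$\per(\psi_A)=0$ and $\per(\psi)=1$. Finally, by \eqref{eq.delta}, the
quantities $\eta_A^\pm$ and $d\eta_A^+=\theta\eta_A^+-\theta^*\eta_A^-$ are
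$O(\delta^{-1/2})$ uniformly on $SU(2)$, and $r\le4/\delta$. Therefore
$\|\psi_A\|^2\le C\varepsilon^{-2}$.
\end{proof}

\begin{theorem}\label{thm.schwarz}
For every variation of level $k$ on $\Delta$ and every $1\le p\le k$,
\[ H=F^p_{t_1}\oplus(F^p_{t_0})^\perp\qquad\text{whenever}\quad
\rho(t_0,t_1)<\rho_{k,p}. \]
The constant $\rho_{k,p}$ is optimal.
\end{theorem}

\begin{proof}
The dimensions are complementary, so we must show that the intersection is
zero. For $k=1$ this is clear, since $Q$ is positive on one subspace and
negative on the other.

Let $k\ge2$ and suppose that the intersection is nonzero. After restricting
to a slightly smaller disc and applying an automorphism, we are in the
situation considered above, and
$\rho(t_0,t_1)=(s-s^{-1})/(s+s^{-1})$ is still less than $\rho_{k,p}$. Let
$\psi$ be as in Lemma~\ref{lem.nonzero}, with spins at most $J$.
Lemmas~\ref{lem.low} and \ref{lem.high} give
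\[ 1=\per(\psi)\le\|\psi\|\sum_{j\le J}\|w_j\|\le C\varepsilon^{1/10}, \]
which is absurd for small $\varepsilon$. Optimality is
Proposition~\ref{prop.extremal}.
\end{proof}

\section{Polyvector fields and convergence of generalized periods}

\begin{definition}
A \emph{classical deformation} of $X$ over $\Delta$ is a proper holomorphic
submersion onto $\Delta$, with fibres $X_t$ and $X_0=X$.

A \emph{generalized deformation} of $X$ over $\Delta$ is a family of
Maurer-Cartan elements $\xi(t)\in\Poly^1_X$, smooth on $\Delta\times X$ and
holomorphic in $t$, such that $\xi(0)=0$ and each $\xi_1(t)$ is the Beltrami
differential of a complex structure $X_t$.

Either is \emph{polarized} if some class in $H^2(X,\R)$ is K\"ahler on every
$X_t$.
\end{definition}

Expanding the Maurer-Cartan equation in powers of $t$ shows that $\xi_0(t)$ is
constant on $X$. Hence $\bl_{\xi_0}=0$, and $\xi_1(t)$ satisfies the classical
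integrability equation.

For a polarized deformation, the Lefschetz decomposition and the
Hodge-Riemann relations make each $H^i(X,\C)$ a variation of level $n$, with
$(F_0^p)^\perp=\bigoplus_{a<p}H^{a,i-a}(X)$. By Theorem~\ref{thm.schwarz},
\begin{equation}\label{eq.opposite}
H^*(X,\C)=F^p_t\oplus\bigoplus_{a<p}H^{a,*}(X)\qquad\text{for all }p,
\end{equation}
as soon as $|t|<\rho_n$.

\begin{lemma}\label{lem.classical}
For a polarized classical deformation, $\Phi(t)$ converges on a disc
$|t|<\rho\le1$ if and only if \eqref{eq.opposite} holds on that disc.
\end{lemma}

\begin{proof}
In the formula for $\Phi_\xi([\omega])$, the form $\de\beta$ can be taken of
the same bidegree as $\omega$. So $\Phi(t)$ lies in the unipotent group of
those $g$ for which $g-1$ strictly lowers the holomorphic degree. Moreover
$\Phi(t)F_0^p=F^p_t$ by \cite[Theorem 5.1]{FM}. The map
$g\mapsto gF_0^\bullet$ is a biholomorphism from this group onto the set of
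flags satisfying \eqref{eq.opposite}. Both implications now follow from the
identity theorem.
\end{proof}

For generalized deformations $\Phi$ is not determined by the filtrations
$F_t$, and we return to its definition. Let $\widehat A$ be the de Rham
complex of $X$, with the $i$-forms completed in the Sobolev norm of order
$2n-i$. The subspace $K=\de\widehat A$ is closed, and
$D_t=\debar+\bl_{\xi(t)}$ is a bounded differential on it. We use the identity
\[ e^{-\bi_\xi}de^{\bi_\xi}=d+\bl_\xi . \]
It is proved in \cite{FM} over Artin rings, and so it holds for all
$t\in\Delta$.

\begin{proposition}\label{prop.acyclic}
For a polarized generalized deformation, $(K,D_t)$ is acyclic at every $t$
where \eqref{eq.opposite} holds.
\end{proposition}

\begin{proof}
The operator $\bl_{\xi_a}$ has bidegree $(1-a,a)$. Filtering by holomorphic
degree, we may assume $\xi=\xi_1$. Then $K$ is the direct sum of the complexes
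$K^p=\de\widehat A^{p-1,*}$, and $K^p$ is a subcomplex of
$(\widehat A^{\ge p,*},d+\bl_\xi)$.

Let $\Pi^{\ge p}$ be the projection onto the harmonic forms of $X$ of
holomorphic degree at least $p$, and consider the morphism of complexes
\[ \Pi^{\ge p}e^{\bi_\xi}\colon(\widehat A^{\ge p,*},d+\bl_\xi)\to(F_0^p,0). \]
The operator $e^{\bi_\xi}$ identifies the source with the $p$-th step of the
Hodge filtration on the forms of $X_t$. By ellipticity and Hodge theory on
$X_t$, its cohomology is $F^p_t$. So our morphism is a quasi-isomorphism by
\eqref{eq.opposite}.

It vanishes on $K^p$, and the induced morphism on
$\widehat A^{\ge p,*}/K^p$ is also a quasi-isomorphism. To see this, filter by
antiholomorphic degree: the graded differential is $\de$ and the graded
morphism is the harmonic projection. Hence $K^p$ is acyclic.
\end{proof}

\begin{theorem}\label{thm.main}
Let $X$ be a compact K\"ahler manifold of dimension $n$. For every polarized
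deformation of $X$ over $\Delta$, classical or generalized, the series
$\Phi(t)$ converges for $|t|<\rho_n$.
\end{theorem}

\begin{proof}
The classical case follows from Lemma~\ref{lem.classical}. In the generalized
case, let $\omega$ be harmonic and let $|t|<\rho_n$. Then
$\bl_{\xi(t)}\omega=(d+\bl_{\xi(t)})\omega$ is a cocycle of $(K,D_t)$. By
Proposition~\ref{prop.acyclic} it equals $D_t\gamma_t$ for some
$\gamma_t\in K$, unique up to a coboundary. So the class
\[ [e^{\bi_{\xi(t)}}(\omega-\gamma_t)]\in H^*(X,\C) \]
is well defined.

This class is holomorphic in $t$. Indeed, at a given point $t_*$ the acyclic
complex of Hilbert spaces $(K,D_{t_*})$ has a bounded contracting homotopy
$h$. Near $t_*$ we can then take
\[ \gamma_t=h(D_th+hD_t)^{-1}\bl_{\xi(t)}\omega . \]
The complex $K\otimes\C[t]/(t^\nu)$ is acyclic for every $\nu$. Hence the
Taylor expansion of $\gamma_t$ at $0$ differs from the element $\de\beta$ in
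the definition of $\Phi$ by a coboundary. The Taylor series of our class is
therefore $\Phi(t)[\omega]$.
\end{proof}

\begin{remark}
Without a polarization there is no uniform radius. The twistor line of a K3
surface contains both $X$ and its complex conjugate, at which
\eqref{eq.opposite} fails. A disc in this line can be parametrized so that
the second point is arbitrarily close to the centre.
\end{remark}

\section{An example from abelian fibrations}\label{sec.example}

We finally construct projective families in which $\Phi$ has a pole close to
the radius of Theorem~\ref{thm.main}. Let $\cos\vartheta$ be the largest zero
of the Legendre polynomial $P_\ell$, and put $a_0=\tan(\vartheta/2)$. Then
\[ \rho(a_0,-a_0)=\sin\vartheta=\rho_{2\ell-1}, \]
and $a_0\to0$ as $\ell\to\infty$.

Let $Y=\Delta/\Gamma$ be a compact Shimura curve carrying a family of abelian
surfaces with quaternionic multiplication. Denote by $\tau$ the coordinate on
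the universal cover. The first cohomology of the fibres is $V\oplus V$, where
$V=\C^2$ has $F^1$ spanned by $(1,\tau)$ and $\overline F{}^1$ spanned by
$(\bar\tau,1)$. Let $\mathcal A\to Y$ be the $\ell$-th fibre power. The
cohomology of its fibres in degree $2\ell$ has
$\mathbb V=\operatorname{Sym}^{2\ell}V$ as a direct summand.

Fix $\varrho<1$ close to $1$. Passing to a finite cover, we may assume that
the disc $|\tau|\le\varrho$ embeds in $Y$. Let $\tau_0\colon B\to Y$ be a
cyclic cover of degree $\nu$, totally ramified over $\tau=0$ and over one
point outside this disc. Over the disc it is given by $\tau=z^\nu$.

For $|a|<\varrho^2$, replace this local model by
\[ \tau=z^\nu+az . \]
The critical values have modulus at most $|a|$, so the cover is unchanged over
the annulus $\varrho^2<|\tau|<\varrho$. We get a holomorphic family of smooth
curves $B_a\to Y$, and a smooth family
\[ X_a=B_a\times_Y\mathcal A,\qquad|a|<\varrho^2, \]
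of projective manifolds of dimension $2\ell+1$. It is polarized by the
pull-back of an ample class under the finite maps $X_a\to\mathcal A$.

For small $a$ we identify $B_a$ with $B$ as follows. Let $\chi$ be a smooth
function equal to $1$ on $[0,\frac14]$ and to $0$ on $[\half,\infty)$. Modify
$\tau_0$ to $\tau_a=z^\nu+az\chi(|z|^\nu)$, and pull back the complex
structure of $Y$. On $U=\{|z|^\nu<\frac14\}$ the complex structure does not
change. For $\frac14\le|z|^\nu\le\half$ we have
$|d\tau_a-d\tau_0|\le C|a||d\tau_0|$, with $C$ independent of $\nu$.

For small $a$ and $b$, split $d=\de'+\de''$, where $\de'$ has type $(1,0)$ on
$B_a$ and $\de''$ has type $(0,1)$ on $B_b$. Put
\[ \Theta=\frac{d\tau_a\wedge d\bar\tau_b}{(1-\tau_a\bar\tau_b)^2}. \]

\begin{lemma}\label{lem.kernel}
If the equation $d\de'\phi+\ell(\ell+1)\phi\,\Theta=0$ has a nonzero solution
on $B$, then $F_a^{\ell+1}\cap\overline F{}_b^{\ell+1}\ne0$ in the cohomology
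of degree $2\ell+1$ of the family.
\end{lemma}

\begin{proof}
Let $e=(1,\tau_a)$, $f=(\bar\tau_b,1)$ and $J=1-\tau_a\bar\tau_b$. Then
$\sigma=(ef/J)^\ell$ is a global section of $\mathbb V$ on $B$, and
$\mathbb V=F_a^{\ell+1}\oplus\C\sigma\oplus\overline F{}_b^{\ell+1}$. One
computes
\[ \de'\sigma=\frac{\ell e^{\ell-1}f^{\ell+1}}{J^{\ell+1}}d\tau_a,\qquad
\de''\sigma=\frac{\ell e^{\ell+1}f^{\ell-1}}{J^{\ell+1}}d\bar\tau_b,\qquad
d\de''\sigma=\ell(\ell+1)\sigma\Theta . \]
So $\alpha=\sigma\de'\phi+\phi\,\de''\sigma$ is closed. For the Hodge
filtrations on $\mathbb V$-valued forms, we have $\alpha\in F^{\ell+1}_a$ and
$\alpha-d(\phi\sigma)\in\overline F{}_b^{\ell+1}$.

Suppose that $\alpha$ is exact. On a compact curve, $d$ is strict for the
Hodge filtration on forms with values in a polarized variation
\cite[\S2]{Zu}. Hence $\alpha=d\beta$ and $\alpha-d(\phi\sigma)=d\beta'$, with
$\beta\in F_a^{\ell+1}$ and $\beta'\in\overline F{}_b^{\ell+1}$. The section
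$\phi\sigma-\beta+\beta'$ is flat. It vanishes because the monodromy is
Zariski dense in $SL_2$, and so $\phi=0$, a contradiction.

Thus $[\alpha]\neq0$. Fibrewise translation invariant forms embed
$H^1(B,\mathbb V)$ in $H^{2\ell+1}(X_a,\C)$, compatibly with both
filtrations.
\end{proof}

\begin{lemma}\label{lem.pole}
Let $\ell$ be large and $b=-a_0$. Given a neighbourhood of $a_0$, for all
large $\nu$ the equation of Lemma~\ref{lem.kernel} has a nonzero solution for
some $a$ in that neighbourhood.
\end{lemma}

\begin{proof}
Give the Sobolev space $H^1(B)$ the norm
\[ \|\phi\|_\nu^2=\int_B|d\phi|^2+\int_B|\phi|^2\tau_0^*(dA_Y)+
\int_U|\phi|^2dx\,dy, \]
where $dA_Y$ is the hyperbolic area form and $z=x+iy$. Let $M_\nu(a)$ be the
operator from this space to its antidual given by
\[ \langle M_\nu(a)\phi,\psi\rangle=
i\int_B\de'\phi\wedge d\bar\psi+\ell(\ell+1)\phi\bar\psi\,\Theta . \]
It is holomorphic in $a$, and its kernel consists of the solutions of our
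equation.

On $U$ the numerator of $\Theta$ is
$(\nu z^{\nu-1}+a)(\nu\bar z^{\nu-1}+\bar b)\,dz\wedge d\bar z$. Outside $U$,
the operator $\de'$ and the form $\Theta$ differ from their values at $a=b=0$
by a relative error $O(|a|+|b|)$. So, if $|a|$ and $|b|$ are below an absolute
constant,
\begin{equation}\label{eq.garding}
\Re\langle M_\nu(a)\phi,\phi\rangle\ge c\|\phi\|_\nu^2-C\int_U|\phi|^2dx\,dy,
\end{equation}
with $c,C>0$ independent of $\nu$. This is where we need $\ell$ large. In
particular $M_\nu(a)$ is Fredholm of index zero.

Suppose that $\|\phi_\nu\|_\nu$ is bounded as $\nu\to\infty$. Rescale $U$,
whose radius tends to $1$, to the unit disc. A subsequence then converges to
some $\phi$, weakly in $H^1(\Delta)$ and strongly in $L^2(\Delta)$. The
divergence theorem gives
\[ \int_{\de\Delta}|\phi_\nu|^2\le\int_\Delta2\nu|z|^{2\nu-2}|\phi_\nu|^2+
2|z|^{2\nu-1}|\phi_\nu||\nabla\phi_\nu| . \]
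The right side tends to zero, because
$\int_\Delta\nu^2|z|^{2\nu-2}|\phi_\nu|^2$ is bounded. Hence
$\phi\in H^1_0(\Delta)$.

On compact subsets of $\Delta$ the coefficients of $M_\nu(a)$ converge, up to
a constant factor, to those of
\[ M(a)=-\de_z\de_{\bar z}+\frac{\ell(\ell+1)a\bar b}{(1-a\bar b|z|^2)^2}
\colon H^1_0(\Delta)\to H^{-1}(\Delta). \]
This is a holomorphic family of Fredholm operators of index zero, invertible
at $a=0$. At $a=a_0$ its kernel contains
\[ P_\ell\Bigl(\frac{1-a_0^2|z|^2}{1+a_0^2|z|^2}\Bigr), \]
by Legendre's equation and the choice of $a_0$. Choose a small circle around
$a_0$ on which $M(a)$ is invertible.

On this circle $M_\nu(a)^{-1}$ exists and is uniformly bounded for large
$\nu$. Otherwise there would be points $a_\nu$ on it and unit vectors
$\phi_\nu$ with $M_\nu(a_\nu)\phi_\nu\to0$. By \eqref{eq.garding}, a limit of
these would be a nonzero element in the kernel of $M$ at a point of the
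circle.

Suppose now that, for infinitely many $\nu$, the operator $M_\nu(a)$ is
invertible everywhere inside the circle. By the maximum principle the inverses
$M_\nu(a_0)^{-1}$ are then uniformly bounded. Passing to the limit, we can
solve $M(a_0)\phi=\psi$ for every test function $\psi$. So $M(a_0)$ is
surjective, hence injective, a contradiction.
\end{proof}

\begin{theorem}\label{thm.geometric}
Let $n$ be large and let $n'$ be the largest odd integer $\le n-2$. For every
$\rho>\rho_{n'}$ there is a smooth projective family of $n$-folds over
$\Delta$ for which $\Phi(t)$ has radius of convergence less than $\rho$.
Consequently
\[ \rho_n\le R_n\le\rho_{n'},\qquad\lim_{n\to\infty}nR_n=2j_0 . \]
\end{theorem}

\begin{proof}
Let $n=2\ell+1$. Parametrize the disc $|a|<\varrho^2$ by $\Delta$, with centre
at $b=-a_0$. By Lemmas~\ref{lem.kernel} and \ref{lem.pole}, condition
\eqref{eq.opposite} fails at a point $a$ as close to $a_0$ as we wish. As
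$\varrho\to1$ and $a\to a_0$, the corresponding value of $|t|$ tends to
$\rho(a_0,-a_0)=\rho_{n-2}$. Now apply Lemma~\ref{lem.classical}. For even $n$,
take the product of such a family of dimension $n-1$ with a fixed curve. The
lower bound for $R_n$ is Theorem~\ref{thm.main}.
\end{proof}

\end{document}
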